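\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short proof of the Madiman--Melbourne--Xu bound\\ for projections of product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bound of Madiman, Melbourne and Xu on the maximal density of a projection of independent random vectors in $\R^d$. It covers every dimension and every rank, with the same constants and with explicit exponents. The original argument depends on integral inequalities of Ball, Oleszkiewicz--Pe\l czy\'nski and Brzezinski for the Fourier transform of a ball. For all $d\geq 2$ at once, we obtain the required inequality by differentiating one explicit function, with no numerical estimates and no information on zeros or asymptotics of Bessel functions. The case $d=1$ follows from $d=2$ by taking two independent copies. The only non-elementary tools are the classical Rogers--Brascamp--Lieb--Luttinger and geometric Brascamp--Lieb inequalities.
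\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be a Polish space carrying a regular $\sigma$-finite Borel measure $\alpha$. For a probability measure $\mu$ on $E$, put
\[
M(\mu)=\left\|\frac{d\mu}{d\alpha}\right\|_{L^\infty(\alpha)},
\]
with $M(\mu)=\infty$ if there is no density. We write $M(X)=M(\mu)$ when $X$ has law $\mu$. On a Euclidean space, $\alpha$ is Lebesgue measure $|\cdot|$. A matrix $T$ with $n$ columns acts on $(\R^d)^n$ through $T^{(d)}=T\otimes I_d$, that is, $(T^{(d)}x)_j=\sum_i T_{ji}x_i$. The quantity $M(T^{(d)}X)$ is computed on the range of $T^{(d)}$. Set
\[
c_1=\sqrt2,\qquad c_d=\frac{(1+\frac d2)^{d/2}}{\Gamma(1+\frac d2)}\quad (d\geq2).
\]
Our purpose is to give a simple proof of the main theorem of Madiman, Melbourne and Xu.

\begin{thm}[{\cite[Theorem 1.1]{MMX}}]\label{thm:main}
Let $X=(X_1,\dots,X_n)$ have independent $\R^d$-valued components, and let $P$ be an orthogonal projection of rank $k$ on $\R^n$. Then
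\[
M(P^{(d)}X)\leq c(d,k)\prod_{i=1}^n M(X_i)^{\gamma_i},
\qquad
c(d,k)=\min\left\{c_d^{\,k},\ \Big(\frac n{n-k}\Big)^{\frac{d(n-k)}2}\right\},
\]
where $\gamma_i=P_{ii}$. In particular $\gamma_i\in[0,1]$ and $\sum_i\gamma_i=k$.
\end{thm}

Here $\infty^0=1$, and the second term in the minimum is $1$ when $k=n$. The statement in \cite{MMX} asserts only that suitable exponents depending on $P$ exist.

The theorem contains several earlier results. For $k=1$ it gives the entropy power inequality
\[
N_\infty(X_1+\dots+X_n)\geq c_d^{-2/d}\sum_{i=1}^n N_\infty(X_i),\qquad N_\infty=M^{-2/d},
\]
which Bobkov and Chistyakov \cite{BC} had proved with the constant $1/e$. For $d=1$ it is the sharp form, due to Livshyts, Paouris and Pivovarov \cite{LPP}, of a bound of Rudelson and Vershynin \cite{RV}. For uniform distributions on balls it gives the slicing theorems of Ball \cite{Bal86,Bal89} for the cube, of Oleszkiewicz and Pe\l czy\'nski \cite{OP} for the polydisc, and of Brzezinski \cite{Brz} for products of Euclidean balls.

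The proof in \cite{MMX} begins with a reduction to balls. For sums of real random variables this reduction is Rogozin's inequality \cite{Rogozin}. For sums of random vectors it was obtained by Ju\v{s}kevi\v{c}ius and Lee \cite{JL}.

\begin{thm}[{\cite[Theorem 1.4]{MMX}}]\label{thm:rog}
Let $X$ be as above. Let $Z_1,\dots,Z_n$ be independent and uniform on centered balls with $M(Z_i)=M(X_i)$, where $Z_i=0$ if $M(X_i)=\infty$. For every matrix $T$ with $n$ columns,
\[
M(T^{(d)}X)\leq M(T^{(d)}Z).
\]
\end{thm}

After this reduction, Ball's method \cite{Bal89} leads to the following inequality. It is the source of the constant $c_d$ and the hard part of Theorem~\ref{thm:main}.

\begin{thm}[\cite{OP,Brz}]\label{thm:int}
Let $d\geq2$, let $B\subset\R^d$ be the centered ball of volume one, and let $\varphi(\xi)=\int_B e^{-2\pi i\langle y,\xi\rangle}\,dy$. For every real $p\geq2$,
\[
p^{d/2}\int_{\R^d}|\varphi(\xi)|^p\,d\xi\leq c_d .
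\]
\end{thm}

In \cite{MMX} this inequality is quoted. So is the whole case $d=1$ of Theorem~\ref{thm:main}, which rests on Ball's analogous inequality for $\sin t/t$. The proofs in \cite{Bal86,OP} use detailed expansions and estimates. Brzezinski's proof compares distribution functions by the method of Nazarov and Podkorytov \cite{NP}. Melbourne and Roberto \cite{MR} later found simpler proofs for $d=1$ and $d=2$ by transport. Recently Tang and Tkocz \cite{TT1,TT2} proved the hyperplane slicing theorem for the cube ($d=k=1$) without Fourier analysis, and announced an extension to the slicing theorems of \cite{OP,Brz}. Their two papers do not treat $k>1$. See also \cite{Ky} for recent work on sections of the cube.

We keep Ball's Fourier and Brascamp--Lieb scheme, as do \cite{LPP,MMX}, and simplify the proof in three places.

\begin{enumerate}
\item Theorem~\ref{thm:int} is proved by a half-page computation that is the same for all $d\geq 2$ and $p\geq2$. It uses only the differential equation satisfied by $\varphi$. This is the main contribution of the note.
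\item The case $d=1$ needs no analysis of its own. Since $c(1,k)^2=c(2,k)$, it follows from $d=2$ by the standard tensorization trick.
\item The reduction to uniform distributions uses only the bathtub principle. In \cite{MMX} it uses the Krein--Milman theorem, a classification of extreme points, and an approximation by compactly supported measures.
\end{enumerate}

Beyond textbook facts we cite two results, Theorems~\ref{thm:BLL} and~\ref{thm:BL} below. Both are general classical inequalities, and both are also used in \cite{MMX}.

Section~\ref{sec:max} contains the reduction to uniform distributions. It also recovers the results of \cite{MMX} on locally compact groups and Polish spaces. Section~\ref{sec:rearr} proves Theorem~\ref{thm:rog}, and Section~\ref{sec:quant} proves Theorems~\ref{thm:int} and~\ref{thm:main}.

\section{Maximizing over a class of measures}\label{sec:max}

\subsection{Linear functionals}

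The first lemma is a form of the bathtub principle \cite[Theorem 1.14]{LL}.

\begin{lem}\label{lem:bath}
Suppose that $\alpha$ is non-atomic, $M(\mu)\leq m<\infty$, and $h:E\to[0,1]$ is Borel. Then
\[
\int h\,d\mu\leq\sup_{\alpha(U)=1/m}\ m\int_U h\,d\alpha .
\]
\end{lem}

\begin{proof}
Let $t=\inf\{s\geq0:\alpha(h>s)\leq1/m\}$ and $\varepsilon>0$. Since $\alpha(E)\geq 1/m$, we have $\alpha(h>t)\leq1/m\leq\alpha(h>t-\varepsilon)$. Choose $U$ of measure $1/m$ with $\{h>t\}\subseteq U\subseteq\{h>t-\varepsilon\}$. Then
\[
\int h\,d\mu-t\leq m\int(h-t)_+\,d\alpha\leq m\int_U(h-t+\varepsilon)\,d\alpha=m\int_Uh\,d\alpha-t+\varepsilon. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:unif}
Let $X_1,\dots,X_n$ be independent, with values in non-atomic spaces $(E_i,\alpha_i)$, and let $F:\prod_iE_i\to E$ be Borel. Then
\[
M(F(X_1,\dots,X_n))\leq\sup M(F(U_1,\dots,U_n)).
\]
The supremum runs over independent $U_i$, each uniform on a set of measure $1/M(X_i)$, or constant if $M(X_i)=\infty$.
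\end{cor}

\begin{proof}
Fix a Borel set $S\subseteq E$. As a function of the law $\mu_i$ of $X_i$ alone, $\mathbb P(F(X)\in S)$ has the form $\int h\,d\mu_i$ with $0\leq h\leq1$. For $i=1,\dots,n$ in turn, apply Lemma~\ref{lem:bath}, or the bound $\int h\,d\mu_i\leq\sup h$ if $M(X_i)=\infty$. This gives $\mathbb P(F(X)\in S)\leq\sup\mathbb P(F(U)\in S)$ for every $S$, and the claim follows.
\end{proof}

When $F$ is multiplication in a locally compact group, this is \cite[Theorem 1.6]{MMX}. The use of multilinearity follows \cite{JL}.

\subsection{Beyond linearity}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that the same idea gives the abstract theorem of \cite{MMX}.

Let $\cP_m(E)=\{\mu:M(\mu)\leq m\}$, and let $\cP^*_\infty(E)$ be the set of Dirac measures. For $1/\alpha(E)<m<\infty$, let $\cP_m^*(E)$ consist of the compactly supported probability measures with density $m\one_U+c\one_{\{x\}}$, where $0\leq c<m$ and $x\notin U$. If $m\alpha(E)\leq1$, then $\cP_m(E)$ has at most one element, and as in \cite[Section 2.3]{MMX} we set $\cP^*_m(E)=\cP_m(E)$.

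\begin{thm}[{\cite[Theorem 1.5]{MMX}}]
If $\Phi:\prod_i\cP_{m_i}(E_i)\to(-\infty,\infty]$ is convex and weakly lower semicontinuous in each coordinate, then its supremum equals its supremum over $\prod_i\cP^*_{m_i}(E_i)$.
\end{thm}

\begin{proof}
Working one coordinate at a time, it suffices to show that each $\mu\in\cP_m(E)$ lies in the closed convex hull of $\cP^*_m(E)$. By the Hahn--Banach theorem, this amounts to
\[
\int h\,d\mu\leq\sup_{\mu^*\in\cP_m^*(E)}\int h\,d\mu^*
\]
for all bounded continuous $h$. Only the case $1/\alpha(E)<m<\infty$ needs an argument.

Let $t=\sup\{s:\alpha(h>s)>1/m\}$ and $\varepsilon>0$, so that $\alpha(h>t)\leq1/m<\alpha(h>t-\varepsilon)$. By $\sigma$-finiteness and regularity there is a compact $K\subseteq\{h>t-\varepsilon\}$ with
\[
1/m<\alpha(K)<\infty,\qquad m\int_{E\setminus K}(h-t)_+\,d\alpha\leq\varepsilon .
\]
By exhaustion, choose $U$ maximal up to null sets subject to $K\cap\{h>t\}\subseteq U\subseteq K$ and $\alpha(U)\leq1/m$. Put $\delta=1/m-\alpha(U)$.

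If $\delta=0$, let $\mu^*$ have density $m\one_U$. If $\delta>0$, every non-null subset of $K\setminus U$ has measure greater than $\delta$. Shrinking neighborhoods of a point $x$ in the support of $\alpha|_{K\setminus U}$ then show that $x\in K\setminus U$ and $\alpha(\{x\})>\delta$. In this case let $\mu^*$ have density $m\one_U+c\one_{\{x\}}$, with $c=m\delta/\alpha(\{x\})$. In both cases $\mu^*\in\cP_m^*(E)$, and
\[
\int(h-t)\,d\mu^*\geq m\int_K(h-t)_+\,d\alpha-\varepsilon\geq\int(h-t)\,d\mu-2\varepsilon. \qedhere
\]
\end{proof}

\section{Rearrangement and the reduction to balls}\label{sec:rearr}

For $v\in\R^l$ and $z\in(\R^d)^l$, write $v\cdot z=(v^T)^{(d)}z\in\R^d$ for the linear combination of the components of $z$ with coefficients $v$. We need the Rogers--Brascamp--Lieb--Luttinger inequality only for sets.

\begin{thm}[\cite{Rogers,BLL}]\label{thm:BLL}
Let $w_1,\dots,w_n\in\R^l$. Let $S_i\subset\R^d$ be Borel sets of finite positive measure, and let $S_i^*$ be the open centered ball with $|S_i^*|=|S_i|$. Then
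\[
\int_{(\R^d)^l}\prod_{i=1}^n\one_{S_i}(w_i\cdot z)\,dz\leq\int_{(\R^d)^l}\prod_{i=1}^n\one_{S_i^*}(w_i\cdot z)\,dz .
\]
\end{thm}

From now on $A$ is a $k\times n$ matrix with orthonormal rows and with columns $v_1,\dots,v_n\in\R^k$. Complete it to an orthogonal matrix with columns $(v_i,w_i)\in\R^k\times\R^{n-k}$. Then
\[
\sum_iv_iv_i^T=I_k,\qquad\sum_iw_iw_i^T=I_{n-k},\qquad|v_i|^2+|w_i|^2=1 .
\]
If the $X_i$ have densities $f_i$, an orthogonal change of variables shows that $A^{(d)}X$ has density
\begin{equation}\label{eq:density}
\rho_X(y)=\int_{(\R^d)^{n-k}}\prod_{i=1}^nf_i(v_i\cdot y+w_i\cdot z)\,dz .
\end{equation}
A zero-dimensional space is understood to carry the unit point mass.

\begin{proof}[Proof of Theorem~\ref{thm:rog}]
Adding an independent vector cannot increase $M$, so we may replace by $0$ each $X_i$ with $M(X_i)=\infty$. If deleting the corresponding columns lowers the rank of $T$, then $M(T^{(d)}Z)=\infty$ and we are done. Otherwise delete them. Now write $T=LA$ with $L$ injective and $A$ as above. The map $L$ changes both sides by the same factor, so we may take $T=A$.

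By Corollary~\ref{cor:unif}, we may assume that $X_i$ is uniform on a set $S_i$. Then $Z_i$ is uniform on $S_i^*$. Theorem~\ref{thm:BLL}, applied in \eqref{eq:density} to the sets $S_i-v_i\cdot y$, gives $\rho_X(y)\leq\rho_Z(0)$ for every $y$. Since the balls are open, $\rho_Z$ is lower semicontinuous by Fatou's lemma. Hence $\rho_Z(0)\leq M(A^{(d)}Z)$.
\end{proof}

\section{Quantitative bounds from a differential inequality}\label{sec:quant}

\subsection{The integral inequality}

\begin{lem}\label{lem:ode}
Let $\nu\geq1$ and $a=\nu+1$. Suppose that $u$ is a smooth real function on $[0,\infty)$ with
\begin{equation}\label{eq:ode}
xu''+au'+u=0,\qquad u(0)=1 .
\end{equation}
Then for every $p\geq2$,
\[
\int_0^\infty|u(x)|^p\,x^{\nu-1}\,dx\leq\Gamma(\nu)\Big(\frac ap\Big)^{\nu}.
\]
\end{lem}

\begin{proof}
We first construct a majorant of $u^2$. Define
\[
Q=x(u')^2+auu'+u^2,\qquad H=u^2+\frac2a\,xQ .
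\]
By \eqref{eq:ode},
\[
xQ'=(1+a)x(u')^2+2xuu'-(2xu'+au)(au'+u)=x(u')^2-aQ .
\]
Thus $(x^aQ)'=x^a(u')^2\geq0$, so $Q\geq0$ and $H\geq u^2$. The same identity gives
\[
\frac a2H'=auu'+x(u')^2+(1-a)Q=-u^2-(\nu-1)Q .
\]
For $x>0$ this reads
\begin{equation}\label{eq:H}
H'=-\frac2a\,u^2-\frac{\nu-1}x\,(H-u^2).
\end{equation}

Next we pass to powers. Put $g=|u|^p$ and $G=H^{p/2}$, so that $G\geq g$. Since $p\geq2$ and $H\geq u^2$,
\[
H^{p/2-1}u^2\geq g,\qquad\frac p2H^{p/2-1}(H-u^2)\geq G-g ,
\]
the second by convexity of $s\mapsto s^{p/2}$. Multiplying \eqref{eq:H} by $\frac p2H^{p/2-1}$ and using $\nu\geq1$, we get
\begin{equation}\label{eq:G}
G'\leq-\frac pa\,g-\frac{\nu-1}x\,(G-g).
\end{equation}

Finally, introduce the weight
\[
\Psi(x)=\int_0^\infty(x+t)^{\nu-1}e^{-pt/a}\,dt .
\]
Differentiation under the integral gives $\Psi'\leq\frac{\nu-1}x\Psi$, and integration by parts gives $\Psi'=\frac pa\Psi-x^{\nu-1}$. So by \eqref{eq:G},
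\[
(\Psi G)'\leq\Psi'G-\frac pa\Psi g-\Psi'(G-g)=-x^{\nu-1}g .
\]
Integrate, and use $\Psi G\geq0$ and $G(0)=1$:
\[
\int_0^\infty x^{\nu-1}g\,dx\leq\Psi(0)=\Gamma(\nu)\Big(\frac ap\Big)^\nu. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Take $\nu=d/2$ and $a=\nu+1$. The radius $r$ of $B$ satisfies $(\pi r^2)^\nu=\Gamma(a)$. The standard formula for the Fourier transform of a ball is
\[
\varphi(\xi)=u(\pi^2r^2|\xi|^2),\qquad
u(x)=\Gamma(a)\,x^{-\nu/2}J_\nu(2\sqrt x)=\sum_{j\geq0}\frac{\Gamma(a)\,(-x)^j}{j!\,\Gamma(a+j)} ,
\]
and the series satisfies \eqref{eq:ode}. The ball $\{\xi:\pi^2r^2|\xi|^2\leq x\}$ has volume $x^\nu/\Gamma(a)^2$. Hence Lemma~\ref{lem:ode} gives
\[
\int_{\R^d}|\varphi|^p=\frac\nu{\Gamma(a)^2}\int_0^\infty|u|^px^{\nu-1}\,dx\leq\frac{a^\nu}{\Gamma(a)}\,p^{-\nu}=c_d\,p^{-d/2}. \qedhere
\]
\end{proof}

Plancherel's theorem gives $\int|\varphi|^2=1$, so the case $p=2$ also shows that
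\begin{equation}\label{eq:cd}
2^{d/2}\leq c_d .
\end{equation}

\begin{remark}
Some ingredients of Lemma~\ref{lem:ode} are known. The inequality $Q\geq0$ is the Tur\'an-type inequality $J_{\nu+1}^2\geq J_\nu J_{\nu+2}$, and its proof above is Lommel's integral; see \cite[Chapter V]{Wat}. Monotone quadratic majorants for solutions of second order equations go back to Sonin. For $d=2$, the function $H$ is $J_0^2+J_1^2$ evaluated at $2\sqrt x$, and $\Psi$ is constant. In that case $u^2\leq H$ is the contraction property behind the transport proof of Melbourne and Roberto \cite{MR}, and our argument is essentially theirs. The choice of $H$ for general $\nu$ came from seeking a Fourier counterpart of the ``bridge'' inequality of Tang and Tkocz \cite{TT1}, which compares moments whose orders differ by two.
\end{remark}

\subsection{Projections of arbitrary rank}

We use the geometric Brascamp--Lieb inequality.

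\begin{thm}[\cite{Bal89,Bar,BCCT}]\label{thm:BL}
Let $L_i:\R^N\to\R^d$ be linear maps and $\beta_i>0$, with $L_iL_i^T=I_d$ and $\sum_i\beta_iL_i^TL_i=I_N$. For Borel functions $g_i\geq0$,
\[
\int_{\R^N}\prod_ig_i(L_iz)^{\beta_i}\,dz\leq\prod_i\Big(\int_{\R^d}g_i\Big)^{\beta_i}.
\]
\end{thm}

Suppose that nonzero vectors $b_i\in\R^l$ satisfy $\sum_ib_ib_i^T=I_l$, and put $p_i=|b_i|^{-2}$. Taking traces gives $\sum_i1/p_i=l$. For Borel $h_i\geq0$, apply Theorem~\ref{thm:BL} with $L_iz=b_i\cdot z/|b_i|$, $\beta_i=1/p_i$ and $g_i(x)=h_i(|b_i|x)^{p_i}$. The result is
\begin{equation}\label{eq:BL}
\int_{(\R^d)^l}\prod_ih_i(b_i\cdot z)\,dz\leq\prod_i\Big(p_i^{d/2}\int_{\R^d}h_i^{p_i}\Big)^{1/p_i}.
\end{equation}

We first prove the normalized form of Theorem~\ref{thm:main}. The two uses of \eqref{eq:BL}, and the separate treatment of a long column, follow Ball \cite{Bal89}. Conditioning replaces the geometric projection lemma used in \cite{LPP,MMX}.

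\begin{thm}\label{thm:norm}
If $A$ is a $k\times n$ matrix with orthonormal rows and the $X_i$ are independent with $M(X_i)=1$, then $M(A^{(d)}X)\leq c(d,k)$.
\end{thm}

\begin{proof}
\textbf{The bound $c_d^{\,k}$ for $d\geq2$.}
We use induction on $k$, the case $k=0$ being trivial.

Suppose first that $|v_i|^2\leq1/2$ for all $i$. Discard the zero columns and put $p_i=|v_i|^{-2}\geq2$. Let the $Z_i$ be independent and uniform on $B$. The law of $A^{(d)}Z$ has Fourier transform $\prod_i\varphi(v_i\cdot\xi)$. By Theorem~\ref{thm:rog}, Fourier inversion, \eqref{eq:BL} and Theorem~\ref{thm:int},
\[
M(A^{(d)}X)\leq\int_{(\R^d)^k}\prod_i|\varphi(v_i\cdot\xi)|\,d\xi
\leq\prod_i\Big(p_i^{d/2}\int|\varphi|^{p_i}\Big)^{1/p_i}\leq c_d^{\,k}.
\]

Otherwise we may assume $|v_n|^2>1/2$. Multiplying $A$ on the left by an orthogonal matrix, we may also assume $v_n=|v_n|e_k$. Write $A^{(d)}X=(Y',Y_k)\in(\R^d)^{k-1}\times\R^d$. By induction $M(Y')\leq c_d^{\,k-1}$. Given $X_1,\dots,X_{n-1}$, the vector $Y'$ is fixed and $Y_k$ is a translate of $|v_n|X_n$. By \eqref{eq:cd}, the conditional density of $Y_k$ is at most $|v_n|^{-d}\leq2^{d/2}\leq c_d$. So for a Borel set $S$ with sections $S_{y'}\subseteq\R^d$,
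\[
\mathbb P(A^{(d)}X\in S)\leq c_d\,\mathbb E|S_{Y'}|\leq c_d\,M(Y')\,|S|\leq c_d^{\,k}|S| .
\]

\medskip\noindent\textbf{The bound $c_1^{\,k}$.}
Let $d=1$ and let $X'$ be an independent copy of $X$. The vectors $W_i=(X_i,X_i')\in\R^2$ are independent, with $M(W_i)=1$. Up to the order of coordinates, $A^{(2)}W=(AX,AX')$. Therefore
\[
M(AX)^2=M(A^{(2)}W)\leq c_2^{\,k}=2^k .
\]

\medskip\noindent\textbf{The bound $(\frac n{n-k})^{d(n-k)/2}$.}
Choose densities $f_i\leq1$. If $k=n$, then \eqref{eq:density} gives $\rho_X\leq1$. If $k<n$, drop the factors with $w_i=0$ from \eqref{eq:density}, and put $q_i=|w_i|^{-2}\geq1$ for the others. Then $\int f_i^{q_i}\leq1$, so \eqref{eq:BL} gives
\[
\rho_X(y)\leq\Big(\prod_iq_i^{1/q_i}\Big)^{d/2}\leq\Big(\frac n{n-k}\Big)^{\frac{d(n-k)}2}.
\]
The last step is the AM--GM inequality with weights $1/((n-k)q_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
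If $P_{ii}=0$, then $X_i$ affects neither side. If $P_{ii}>0$ and $M(X_i)=\infty$, there is nothing to prove. We may therefore assume that every $M(X_i)$ is finite.

Put $\lambda_i=M(X_i)^{-2/d}$ and $\tilde X_i=\lambda_i^{-1/2}X_i$, so that $M(\tilde X_i)=1$. Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Write $P=A^TA$, where $A$ has $k$ orthonormal rows. After multiplying $A$ on the left by an orthogonal matrix, $D=A\Lambda A^T$ is diagonal. The matrix $\tilde A=D^{-1/2}A\Lambda^{1/2}$ also has orthonormal rows, and $A^{(d)}X=(D^{1/2})^{(d)}\tilde A^{(d)}\tilde X$. Since $A^T$ is an isometry onto the range of $P$, Theorem~\ref{thm:norm} gives
\[
M(P^{(d)}X)=M(A^{(d)}X)\leq c(d,k)\,(\det D)^{-d/2}.
\]
By the AM--GM inequality in each row of $A$,
\[
\det D=\prod_{j=1}^k\sum_{i=1}^nA_{ji}^2\lambda_i\geq\prod_{j=1}^k\prod_{i=1}^n\lambda_i^{A_{ji}^2}=\prod_{i=1}^n\lambda_i^{P_{ii}} .
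\]
Hence $(\det D)^{-d/2}\leq\prod_iM(X_i)^{P_{ii}}$, which completes the proof.
\end{proof}

\end{document}
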